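\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pref}{\succcurlyeq}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}

\title{The Preference Reversal Paradox with Few Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peters (2017) showed that every Condorcet extension can be manipulated by reversing a ballot if there are at least 4 alternatives and either an odd number $n\ge15$ or an even number $n\ge24$ of voters. He asked whether more alternatives allow fewer voters. We show that they do. The odd bound drops to 9 with five alternatives and to 7 with ten, and the even bound drops to 12 with six. We also prove Moulin's no-show theorem with six voters and six alternatives, where the best known bound was 12 voters. All of these results hold for irresolute rules, and for such rules the bounds of seven and six voters are optimal, however many alternatives there are. With unboundedly many alternatives, the reversal problem is now decided for all $n\neq10$ for irresolute rules, and for all $n\notin\{5,8,10\}$ for resolute rules.
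\end{abstract}

\section{Introduction}

A voting rule suffers from the \emph{preference reversal paradox} if a voter can sometimes obtain a better outcome by submitting their ranking upside down. Rules without this defect are called \emph{half-way monotonic}, following Sanver and Zwicker~\cite{SZ09}. The axiom is a weakening of \emph{participation}, which says that abstention never pays. Moulin~\cite{Mou88} proved that with at least 4 alternatives and 25 voters, participation is violated by every \emph{Condorcet extension}, that is, every rule that elects the Condorcet winner when there is one. This is the \emph{no-show paradox} of Fishburn and Brams~\cite{FB83}. With three alternatives it can be avoided~\cite{Mou88,BDP25}.

For exactly four alternatives, the number of voters needed for these paradoxes is known. Brandt, Geist, and Peters~\cite{BGP16} showed that the no-show paradox becomes unavoidable at 12 voters. Peters~\cite{Pet17}, correcting and sharpening a theorem of Sanver and Zwicker, showed that the reversal paradox becomes unavoidable at 15 voters if the electorate is odd and at 24 if it is even. These impossibilities persist when alternatives are added, but the matching possibility results come from SAT solvers and concern four alternatives only. Both papers ask whether fewer voters suffice when there are more alternatives. To our knowledge, their bounds have remained the best available for every $m\ge4$.

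We lower all three bounds for every $m\ge5$; see Table~\ref{tbl:results}. In particular, once there are ten alternatives, no Condorcet extension is half-way monotonic for $n=7$, for $n=9$, or for any $n\ge11$. Each proof starts from one explicit profile and can be checked by hand.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
 & \multicolumn{2}{c}{half-way monotonicity} & participation\\
alternatives & odd $n$ & even $n$ & \\
\midrule
$m\ge4$ (known \cite{Pet17,BGP16}) & 15 & 24 & 12\\
$m\ge5$ & 9 & 18 & 9\\
$m\ge6$ & 9 & 12 & 6\\
$m\ge10$ & 7 & 12 & 6\\
\midrule
possible for all $m$, resolute & $n\le3$ & $n\le6$ & $n\le3$\\
possible for all $m$, irresolute & $n\le5$ & $n\le8$ & $n\le5$\\
\bottomrule
\end{tabular}
\caption{The upper rows give numbers of voters from which no Condorcet extension, resolute or irresolute, satisfies the axiom. The lower rows give our possibility results.}
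\label{tbl:results}
\end{table}

One would like to know exactly which electorates can avoid the paradox for every number of alternatives. We come close to this but do not reach it. We give a resolute half-way monotonic Condorcet extension for $n\in\{1,2,3,4,6\}$ and all $m$, which leaves $n\in\{5,8,10\}$ open.

In Section~\ref{sec:ext} we turn to irresolute rules, where we can say more. Two simple rules based on majority margins settle $n=5$ and $n=8$, so only $n=10$ remains. For irresolute rules that must satisfy both optimistic and pessimistic participation, we obtain the exact answer: a Condorcet extension exists for all $m$ if and only if there are at most five voters. Finally, Section~\ref{sec:gs} transfers the new bounds to Zwicker's version of the Gibbard--Satterthwaite Theorem.

\section{Definitions}

Let $A$ be a set of $m\ge2$ alternatives and let $N=\{1,\dots,n\}$. A \emph{profile} $P$ assigns to each voter $i$ a linear order $\pref_i$ on $A$, with strict part $\succ_i$. We list orders from best to worst. For a set $T$ of voters, $P^T$ is the profile in which the voters in $T$ have reversed their orders. We write $P^i$ for $P^{\{i\}}$.

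The \emph{margin} $g_P(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. Put
\[ \mu_P(x)=\max_{y\ne x} g_P(y,x). \]
An alternative $x$ is the \emph{Condorcet winner} if $\mu_P(x)<0$, and a \emph{weak Condorcet winner} if $\mu_P(x)\le0$.

A \emph{voting rule} $F$ maps each profile to a non-empty set of alternatives. It is a \emph{Condorcet extension} if $F(P)=\{x\}$ whenever $x$ is the Condorcet winner of $P$. It is \emph{resolute} if $F(P)$ is always a singleton, and we then write $f(P)$ for its element. Rules are not assumed to be resolute unless we say so.

\begin{definition}
A rule $F$ is \emph{half-way monotonic} if for every profile $P$, voter $i$, and $x\in F(P)$, there is some $y\in F(P^i)$ with $x\pref_i y$. Here $\pref_i$ is the order of $i$ in $P$.
\end{definition}

For resolute rules this is the usual condition $f(P)\pref_i f(P^i)$. In general, it says that reversal cannot improve the voter's worst winner, which is the \emph{pessimistic} half-way monotonicity of~\cite{Pet17}. Applied at $P^i$, the same condition says that reversal cannot improve the voter's best winner. So the pessimistic and optimistic versions in~\cite{Pet17} are equivalent, and one definition covers both.

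\section{Relationship to Participation}

A \emph{variable-electorate} rule for up to $n$ voters is defined on the profiles of all non-empty subsets of $N$. Let $P-i$ be the profile $P$ without voter $i$. Such a rule satisfies \emph{participation} if the following hold whenever $P$ contains $i$ and at least one other voter:
\begin{itemize}
\item[(P1)] for each $x\in F(P)$ there is some $y\in F(P-i)$ with $x\pref_i y$;
\item[(P2)] for each $y\in F(P-i)$ there is some $x\in F(P)$ with $x\pref_i y$.
\end{itemize}
These are pessimistic and optimistic participation~\cite{JPG09,BGP16}, and we always require both. For resolute rules, each of them is Moulin's condition $f(P)\pref_i f(P-i)$.

\begin{lemma}[\cite{SZ09,Pet17}]\label{lem:part}
Participation implies half-way monotonicity on every electorate of at least two voters.
\end{lemma}
\begin{proof}
Let $x\in F(P)$. By (P1), some $y\in F(P-i)$ has $x\pref_i y$. By (P2) for the reversed order, some $z\in F(P^i)$ has $y\pref_i z$. Hence $x\pref_i z$.
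\end{proof}

\section{Method}

Each impossibility proof fixes a profile $P$ and follows a winner as voters reverse their ballots. In these proofs, $\succ_i$ always denotes the order of $i$ in $P$. For a half-way monotonic rule $F$ and a voter $i\notin T$, the definition, applied at $P^T$ and at $P^{T\cup\{i\}}$, gives two facts:
\begin{itemize}
\item[(D)] for each $x\in F(P^T)$ there is some $y\in F(P^{T\cup\{i\}})$ with $x\pref_i y$;
\item[(U)] for each $y\in F(P^{T\cup\{i\}})$ there is some $x\in F(P^T)$ with $x\pref_i y$.
\end{itemize}

We display only the alternatives that the argument needs. The remaining ones form a possibly empty set $X$, which every voter of $P$ ranks at the bottom in a fixed order. We abbreviate $\{x,y,\dots\}\cup X$ by $\s{x,y,\dots}$. We write $B\by{i}B'$ if $B'$ contains every alternative that $i$ ranks weakly below some member of $B$. By (D), if the set of winners meets $B$ before $i$ reverses, then it meets $B'$ afterwards. Several voters above an arrow reverse one after another. A contradiction arises when we reach a profile whose Condorcet winner is not in the final set.

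This kind of branching argument goes back to Moulin~\cite{Mou88}, and we use it in the form found in~\cite{BGP16,Pet17}. Those papers also exploit doubled profiles, and \cite{BGP16} uses symmetric ones. What is new here is the choice of profiles. Their proofs have two main branches. We arrange the alternatives in a longer cycle and use three or five branches, each of which eliminates one or two alternatives. Since the cycle is longer, each of its links needs to be opposed by only a few voters.

\section{Impossibility Results}

We begin with two ways to move between electorate sizes. The first is the induction step of Peters~\cite{Pet17}.

\begin{lemma}[Reductions]\label{lem:red}
Fix $m$. If there is a half-way monotonic Condorcet extension for $n+2$ voters, or for $2n$ voters, then there is one for $n$ voters. If the given rule is resolute, so is the new one.
\end{lemma}
\begin{proof}
In the first case, add two fixed voters with opposite orders and apply the given rule. This changes no margin, and a reversal in the small profile is a reversal in the large one. In the second case, duplicate every voter and apply the given rule. This doubles all margins. A reversal in the small profile corresponds to two successive reversals of the same order, so half-way monotonicity follows by transitivity.
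\end{proof}

Before turning to the negative results, we show that the smallest electorates are safe for any number of alternatives.

\begin{proposition}[Possibilities]\label{prop:res}
For every $m$ and every $n\in\{1,2,3,4,6\}$, there is a resolute half-way monotonic Condorcet extension.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:red} it suffices to treat $n=6$. Let $\operatorname{top}(P)$ be the favourite of voter~1. A \emph{rival} in $P$ is a weak Condorcet winner that all of the voters $2,\dots,6$ strictly prefer to $\operatorname{top}(P)$. Let $f(P)$ be the Condorcet winner if there is one, otherwise the alphabetically first rival if there is one, and otherwise $\operatorname{top}(P)$.

Let $Q=P^i$, $x=f(P)$, and $y=f(Q)$, and suppose that $y\succ_i x$ in $P$. This supposition is unchanged if we exchange $(P,x)$ with $(Q,y)$. Since $g_P(y,x)=g_Q(y,x)+2$, it cannot be that $x$ is a weak Condorcet winner of $P$ and $y$ is one of $Q$. By symmetry, assume that $x$ is not a weak Condorcet winner of $P$. Then $P$ has no rival and $x=\operatorname{top}(P)$. It follows that $i\ne1$, so $\operatorname{top}(Q)=x\neq y$.

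In $Q$, voter $i$ prefers $x$ to $y$, so $y$ is not a rival there. Hence $y$ is the Condorcet winner of $Q$. Its margins in $Q$ are at least 2, so it is a weak Condorcet winner of $P$. Moreover, at least four voters prefer $y$ to $x$ in $Q$, and these must be the four voters other than $1$ and $i$. Thus $y$ is a rival in $P$, a contradiction.
\end{proof}

Our first impossibility needs only one more alternative than the known ones.

\begin{theorem}[Five Alternatives]\label{thm:nine}
Let $m\ge5$. If $n\ge9$ is odd or $n\ge18$ is even, then no Condorcet extension is half-way monotonic.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:red} we may assume $n=9$. Let $P$ be the profile on the left below.
\begin{center}
\begin{tabular}{ll}
\toprule
voters & order\\
\midrule
1 & $a\ b\ c\ d\ e$\\
2 & $a\ b\ c\ e\ d$\\
3, 4 & $e\ a\ b\ c\ d$\\
5, 6 & $d\ e\ a\ c\ b$\\
7, 8 & $c\ d\ e\ a\ b$\\
9 & $b\ c\ d\ e\ a$\\
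\bottomrule
\end{tabular}
\qquad
\begin{tabular}{clccccc}
\toprule
$w$ & $T$ & $a$ & $b$ & $c$ & $d$ & $e$\\
\midrule
$a$ & 567 & -- & 12348 & 12347 & 12345 & 12567\\
$b$ & 3456 & 34569 & -- & 12569 & 12569 & 12345\\
$c$ & 23 & 23789 & 23567 & -- & 14789 & 13789\\
$d$ & 129 & 12567 & 12567 & 12569 & -- & 25678\\
$e$ & 79 & 34568 & 34568 & 34567 & 23479 & --\\
\bottomrule
\end{tabular}
\end{center}
In each row on the right, $w$ is the Condorcet winner of $P^T$. Indeed, each entry names five voters who, in $P^T$, prefer $w$ to the alternative of that column. Also, $w$ beats each member of $X$, because at least five voters are not in $T$.

Suppose $F$ is a half-way monotonic Condorcet extension. Then $F(P)$ meets $\s{a}$, $\s{d,e}$, or $\s{b,c}$.

If it meets $\s a$, use $\s a\by{9}\s a\by{7}\s{a,b}$. This contradicts $F(P^{\{7,9\}})=\{e\}$.

If it meets $\s{d,e}$, then so does $F(P^2)$, because $\s{d,e}\by{2}\s{d,e}$. If $F(P^2)$ meets $\s d$, then $\s d\by{3}\s d$ contradicts $F(P^{\{2,3\}})=\{c\}$. If it meets $\s e$, then $\s e\by{1}\s e\by{9}\s{a,e}$ contradicts $F(P^{\{1,2,9\}})=\{d\}$.

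If it meets $\s{b,c}$, then so does $F(P^{\{5,6\}})$, because $\s{b,c}\by{5,6}\s{b,c}$. If $F(P^{\{5,6\}})$ meets $\s b$, then $\s b\by{7}\s b$ contradicts $F(P^{\{5,6,7\}})=\{a\}$. If it meets $\s c$, then $\s c\by{3,4}\s{c,d}$ contradicts $F(P^{\{3,4,5,6\}})=\{b\}$.
\end{proof}

To reach seven voters we use five branches. Three of them end by returning to the previous branch, which is where (U) is needed.

\begin{theorem}[Odd Electorates]\label{thm:seven}
Let $m\ge10$. If $n\ge7$ is odd, then no Condorcet extension is half-way monotonic.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:red} we may assume $n=7$. Let $P$ be the following profile.
\[
\begin{array}{c|cccccccccc}
1 & b_5&a_4&b_4&a_3&b_3&a_2&b_2&a_1&a_5&b_1\\
2 & b_1&a_5&b_5&a_4&b_4&a_3&b_3&a_2&a_1&b_2\\
3 & b_2&a_1&b_1&a_5&b_5&a_4&b_4&a_3&a_2&b_3\\
4 & a_5&b_3&a_2&b_2&a_1&b_1&b_5&a_4&a_3&b_4\\
5 & a_1&b_4&a_3&b_3&a_2&b_2&b_1&a_5&a_4&b_5\\
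6 & a_3&b_3&a_2&b_2&a_1&b_1&a_5&b_5&a_4&b_4\\
7 & a_2&a_4&b_2&a_1&b_1&a_5&b_5&b_4&a_3&b_3
\end{array}
\]
The index $k$ ranges over $\{1,\dots,5\}$ and is read modulo 5. Voter $k$ ends with $a_k\,a_{k-1}\,b_k$, followed by $X$. Define
\[ r(1)=4,\quad r(2)=5,\quad r(3)=7,\quad r(4)=6,\quad r(5)=7. \]
Voter $r(k)$ has $b_{k+1}\succ a_k\succ b_k$. Table~\ref{tbl:seven} shows that
\begin{equation}\label{eq:cw}
a_k \text{ is the Condorcet winner of } P^{\{k,\,r(k)\}},\qquad
b_k \text{ is the Condorcet winner of } P^{\{k,\,k-1,\,r(k-1)\}}.
\end{equation}
These alternatives also beat each member of $X$, since at most three voters are reversed.

\begin{table}[t]
\centering\small
\begin{tabular}{clcccccccccc}
\toprule
$w$ & $T$ & $a_1$&$a_2$&$a_3$&$a_4$&$a_5$&$b_1$&$b_2$&$b_3$&$b_4$&$b_5$\\
\midrule
$a_1$&14 & --&1345&1357&1356&3456&3567&1245&1345&1356&1356\\
$a_2$&25 & 1456&--&2457&2467&1267&1246&1467&2357&2456&2467\\
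$a_3$&37 & 1236&1256&--&3567&1356&1356&1235&1256&3467&3567\\
$a_4$&46 & 1246&1234&1236&--&1467&1467&1246&1234&1237&4567\\
$a_5$&57 & 2457&2345&2345&2346&--&1457&2457&2345&2345&2346\\
$b_1$&157& 1257&1235&1234&1234&1236&--&1257&1235&1234&1234\\
$b_2$&124& 2367&1234&1237&1235&2345&2356&--&1234&1236&1235\\
$b_3$&235& 1345&1346&2345&2346&1236&1234&1346&--&2345&2346\\
$b_4$&347& 1234&1245&1245&3457&1345&1345&1234&1245&--&3457\\
$b_5$&456& 1245&1234&1235&1235&1456&1456&1245&1234&1235&--\\
\bottomrule
\end{tabular}
\caption{Condorcet winners in the proof of Theorem~\ref{thm:seven}. Each entry names four voters who, in $P^T$, prefer $w$ to the alternative of that column.}
\label{tbl:seven}
\end{table}

Suppose $F$ is a half-way monotonic Condorcet extension, and put $L_k=\s{a_{k-1},b_k}$. We claim that
\begin{equation}\label{eq:claim}
F(P^k)\cap L_k=\emptyset\qquad\text{for all }k.
\end{equation}
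This suffices. The sets $L_k$ cover $A$, so $F(P)$ meets some $L_k$. Since $L_k\by{k}L_k$, the set $F(P^k)$ then meets $L_k$ too, contrary to~\eqref{eq:claim}.

By (D) and \eqref{eq:cw}, voter $r(k)$ weakly prefers every member of $F(P^k)$ to $a_k$. So $F(P^k)$ avoids $\s{b_k}$, and it remains to show that $a_{k-1}\notin F(P^k)$. We do so in the order $k=4,5,1,2,3$.

If $a_3\in F(P^4)$, then $\s{a_3}\by{7}\s{a_3,b_3}\by{3}\s{a_2,a_3,b_3}$ contradicts $F(P^{\{3,4,7\}})=\{b_4\}$.

If $a_4\in F(P^5)$, then $\s{a_4}\by{6}\s{a_4,b_4}\by{4}\s{a_3,a_4,b_4}$ contradicts $F(P^{\{4,5,6\}})=\{b_5\}$.

Now let $k\in\{1,2,3\}$, assume \eqref{eq:claim} for $k-1$, and suppose $a_{k-1}\in F(P^k)$. Applying (D) to voter $k-1$, we find some
\[ y\in F(P^{\{k,k-1\}})\cap\s{a_{k-1},a_{k-2},b_{k-1}}. \]
By (D) and \eqref{eq:cw}, voter $r(k-1)$ weakly prefers $y$ to $b_k$. This voter ranks all of $\s{a_{k-1},b_{k-1}}$ below $b_k$, so $y=a_{k-2}$. By (U) for voter $k$, some $x\in F(P^{k-1})$ has $x\pref_k a_{k-2}$. But for $k\in\{1,2,3\}$, voter $k$ begins with $b_{k-1}\,a_{k-2}$. Hence $x\in L_{k-1}$, contradicting \eqref{eq:claim} for $k-1$.
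\end{proof}

For even electorates we start from the following six-voter profile $\Pi$, with indices read modulo~3.
\[
\begin{array}{c|cccccc}
U_1 & b_3&a_2&b_2&a_1&a_3&b_1\\
U_2 & b_1&a_3&b_3&a_2&a_1&b_2\\
U_3 & b_2&a_1&b_1&a_3&a_2&b_3
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
V_1 & a_3&b_3&a_2&b_2&a_1&b_1\\
V_2 & a_1&b_1&a_3&b_3&a_2&b_2\\
V_3 & a_2&b_2&a_1&b_1&a_3&b_3
\end{array}
\]
Adding 1 to every index maps $\Pi$ to itself.

\begin{lemma}\label{lem:pi}
If $U_k$ is reversed and $V_k$ is deleted from $\Pi$, then $a_k$ is the Condorcet winner. If $U_k$ and $U_{k-1}$ are reversed and $V_{k-1}$ is deleted, then $b_k$ is the Condorcet winner.
\end{lemma}
\begin{proof}
By symmetry, take $k=1$. Both profiles have five voters, so we name three supporters for each comparison. In the first profile, $a_1$ is preferred
\begin{center}
\begin{tabular}{ll}
to $a_2$ and $b_3$ by $U_1,U_3,V_2$; & to $a_3$ and $b_1$ by $U_3,V_2,V_3$;\\
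to $b_2$ by $U_1,U_2,V_2$; & to each member of $X$ by $U_2,U_3,V_2$.
\end{tabular}
\end{center}
In the second, $b_1$ is preferred to $a_1$ by $U_1,U_2,U_3$, to each of $a_2,a_3,b_2,b_3$ by $U_1,U_2,V_2$, and to each member of $X$ by $U_2,V_1,V_2$.
\end{proof}

\begin{theorem}[Even Electorates]\label{thm:twelve}
Let $m\ge6$. If $n\ge12$ is even, then no Condorcet extension is half-way monotonic.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:red} we may assume $n=12$. Let $P$ contain two copies of each voter of $\Pi$. Reversing one copy of a voter makes the two copies cancel. So reversing both copies of some $U$-voters and one copy of a $V$-voter yields twice the margins obtained from $\Pi$ by reversing those $U$-voters and deleting that $V$-voter.

Suppose $F$ is a half-way monotonic Condorcet extension. The set $F(P)$ meets $\s{a_{k-1},b_k}$ for some $k$, and after relabelling we may take $k=1$. Let $Q$ be obtained by reversing both copies of $U_1$. Since $\s{a_3,b_1}\by{U_1,U_1}\s{a_3,b_1}$, the set $F(Q)$ meets $\s{b_1}$ or $\s{a_3}$.

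In the first case, $\s{b_1}\by{V_1}\s{b_1}$ leads to a profile with Condorcet winner $a_1$, by Lemma~\ref{lem:pi}. In the second case,
\[ \s{a_3}\by{V_3}\s{a_3,b_3}\by{U_3,U_3}\s{a_2,a_3,b_3} \]
leads to a profile with Condorcet winner $b_1$, again by Lemma~\ref{lem:pi}. Both are contradictions.
\end{proof}

\section{Extensions: Irresolute Rules and the No-Show Paradox}\label{sec:ext}

\subsection{Irresolute Voting Rules}

The impossibilities above did not assume resoluteness. We now give irresolute rules that nearly match them.

For $t\in\{2,4\}$, say that $y$ \emph{threatens} $x\neq y$ in $P$ if
\[ g_P(y,x)\ge\mu_P(y)+t. \]
Let $F_t(P)$ be the set of alternatives that nothing threatens. The rule $F_2$ is not new. As all margins of a profile have the same parity, it is the \emph{defensible set} of Holliday~\cite{Hol26}, which has its roots in Moulin's proof~\cite{Mou88}; see also Kasper, Peters, and Vermeulen~\cite{KPV19}. The rule $F_4$ is a variant with a higher threshold. The point of the next lemma is that, in small electorates, every losing alternative is threatened by a winning one.

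\begin{lemma}\label{lem:threat}
Suppose that $t=2$ and $P$ has at most 5 voters, or that $t=4$ and $P$ has an even number of voters that is at most 8. Then:
\begin{itemize}
\item[(a)] $F_t(P)$ is non-empty, and it equals $\{c\}$ if $c$ is the Condorcet winner;
\item[(b)] every $x\notin F_t(P)$ is threatened by a member of $F_t(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
We omit the subscript $P$. If $y$ threatens $x$, then $\mu(x)\ge g(y,x)\ge\mu(y)+t$. So an alternative that minimises $\mu$ is not threatened. A Condorcet winner $c$ has $\mu(c)\le -t/2$, where for $t=4$ we use that margins are even. Thus $g(c,x)\ge t/2\ge\mu(c)+t$ for all $x\neq c$, and $c$ threatens every other alternative. This proves (a), and it proves (b) when there is a Condorcet winner.

Otherwise $\mu\ge0$ everywhere. Among the alternatives that threaten $x$, choose $y$ with $\mu(y)$ smallest. Suppose that some $z$ threatens $y$. Then $\mu(z)<\mu(y)<\mu(x)$, so $z\ne x$, and
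\[ g(y,x)\ge\mu(y)+t\ge\mu(z)+2t\ge2t. \]
There are at most $2t+1$ voters, so a margin of at least $2t$ means that every voter prefers $y$ to $x$. Consequently $g(z,x)\ge g(z,y)\ge\mu(z)+t$. So $z$ threatens $x$, contrary to the choice of $y$.
\end{proof}

\begin{theorem}\label{thm:irr}
For every $m$, the rule $F_2$ is a Condorcet extension that satisfies participation for up to 5 voters and is half-way monotonic for $n\le5$. The rule $F_4$ is a half-way monotonic Condorcet extension for $n=6$ and $n=8$.
\end{theorem}
\begin{proof}
Both rules are Condorcet extensions by Lemma~\ref{lem:threat}(a). Let $P$ and $Q$ satisfy the hypothesis of that lemma, where $Q$ arises from $P$ by deleting, adding, or reversing a voter $i$. Every margin changes by exactly $w$, where $w=2$ for a reversal and $w=1$ otherwise. Hence each value of $\mu$ changes by at most $w$.

Let $x\in F_t(P)$. We need some $y\in F_t(Q)$ with $x\pref_i y$ in the case of a deletion or a reversal, and with $y\pref_i x$ in the case of an addition. If $x\in F_t(Q)$, take $y=x$. Otherwise, Lemma~\ref{lem:threat}(b) gives some $y\in F_t(Q)$ that threatens $x$ in $Q$. If $g_P(y,x)=g_Q(y,x)+w$, then
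\[ g_P(y,x)\ge\mu_Q(y)+t+w\ge\mu_P(y)+t, \]
which contradicts $x\in F_t(P)$. So the margin of $y$ over $x$ increases from $P$ to $Q$. For a deletion or a reversal this means $x\succ_i y$, and for an addition it means $y\succ_i x$.
\end{proof}

Together with Theorems~\ref{thm:seven} and~\ref{thm:twelve}, this decides every electorate size but one.

\begin{corollary}
Let $m\ge10$ and $n\ne10$. A half-way monotonic Condorcet extension, not necessarily resolute, exists if and only if $n\le6$ or $n=8$.
\end{corollary}

\subsection{The No-Show Paradox}

When voters may abstain, the profile $\Pi$ need not be doubled.

\begin{theorem}\label{thm:noshow}
For $m\ge6$, a Condorcet extension satisfying participation for up to $n$ voters exists if and only if $n\le5$. In particular, with six alternatives and six voters, every resolute Condorcet extension suffers from the no-show paradox. For $m=5$, no such rule exists for $n\ge9$.
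\end{theorem}
\begin{proof}
Existence for $n\le5$ is part of Theorem~\ref{thm:irr}. The claim for $m=5$ follows from Theorem~\ref{thm:nine} and Lemma~\ref{lem:part}.

Now let $m\geq 6$, and suppose $F$ is a Condorcet extension satisfying participation for up to six voters. By Lemma~\ref{lem:part} it is half-way monotonic. By (P1), an arrow $B\by{i}B'$ remains valid if $i$ is deleted instead of reversed.

After relabelling, $F(\Pi)$ meets $\s{a_3,b_1}$. So does $F(Q)$, where $Q$ is $\Pi$ with $U_1$ reversed. If $F(Q)$ meets $\s{b_1}$, delete $V_1$. The winners then meet $\s{b_1}$, although $a_1$ is the Condorcet winner by Lemma~\ref{lem:pi}. If $F(Q)$ meets $\s{a_3}$, delete $V_3$ and then reverse $U_3$. The winners then meet $\s{a_2,a_3,b_3}$, although $b_1$ is the Condorcet winner by Lemma~\ref{lem:pi}.
\end{proof}

For resolute rules, participation is possible for up to three voters and any $m$. Elect the Condorcet winner if there is one, and otherwise the favourite of the lowest-numbered voter present. Then $f(P-i)$ is always the favourite $x$ of the lowest-numbered voter $j$ in $P-i$. If $f(P)$ is the favourite of the lowest-numbered voter in $P$, that voter is $i$ or $j$, and $f(P)\pref_i x$. Otherwise $f(P)$ is the Condorcet winner among three voters, so $i$ and $j$ cannot both strictly prefer $x$ to it, and again $f(P)\pref_i x$.

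\section{A Version of the Gibbard--Satterthwaite Theorem}\label{sec:gs}

A resolute rule is \emph{anonymous} if it is invariant under permuting the voters, and \emph{unanimous} if it elects any alternative that everyone ranks first. It is \emph{manipulable on the Condorcet domain} if some voter can obtain a strictly better outcome by changing their ballot, where the profiles before and after the change both have Condorcet winners.

We use the following consequence of a theorem of Campbell and Kelly~\cite{CK03,CK16}, as stated in~\cite[Section~7]{Pet17}. If $n$ is odd and $m\ge3$, then every anonymous and unanimous resolute rule that is not a Condorcet extension is manipulable on the Condorcet domain. Zwicker~\cite{Zwi16} proposed combining this with the reversal paradox, and Peters~\cite{Pet17} did so for $m\ge4$ and odd $n\ge15$. We obtain the same conclusion for smaller electorates.

\begin{corollary}
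Let $n$ be odd, and suppose that $m\ge5$ and $n\ge9$, or that $m\ge10$ and $n\ge7$. Then every anonymous and unanimous resolute rule is manipulable on the Condorcet domain or by preference reversal.
\end{corollary}
\begin{proof}
For Condorcet extensions, apply Theorem~\ref{thm:nine} or~\ref{thm:seven}. For all other rules, apply the result just quoted.
\end{proof}

\section{Conclusions and Future Work}

Allowing more than four alternatives cuts each of the known bounds on the number of voters by half or more. For irresolute rules, we found the exact threshold for the reversal paradox in odd electorates, namely seven voters, and the exact threshold for the no-show paradox, namely six.

We were not able to decide whether resolute half-way monotonic Condorcet extensions exist for all $m$ when $n\in\{5,8,10\}$, or irresolute ones when $n=10$. Resolute participation is likewise open for four and five voters. By Lemma~\ref{lem:red}, a resolute rule for ten voters would settle all three reversal cases. In the other direction, Theorem~\ref{thm:irr} shows that an impossibility for five or eight voters must make real use of resoluteness, since it cannot follow from (D), (U), and Condorcet-consistency alone.

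Each open reversal case is a finite problem. Half-way monotonicity only links the $2^n$ profiles $P^T$ obtained from a given $P$, and at most $2^n$ alternatives are Condorcet winners in these profiles. On such a family we may restrict the ballots to $2^n$ alternatives that include all these winners. So if a rule exists for every $m\le2^n$, then one exists for all $m$.

Finally, we do not claim that the numbers of alternatives in our theorems are minimal. It would be interesting to know whether seven voters already suffice with fewer than ten alternatives, and to find the exact thresholds for $m=5$.

\end{document}
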